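# A short proof of the replica-symmetric formula for the Ising–Sherrington–Kirkpatrick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets, Guerra and Toninelli proved that, at high temperature, the pressure of a spin system with both Ising and Sherrington–Kirkpatrick (SK) interactions is given by a replica-symmetric formula involving the random field Ising model. We give a short proof that treats the two interactions as a single matrix with a narrow spectrum. It uses Gaussian integration by parts, the Gaussian Poincaré inequality and the standard bound on the norm of a Gaussian matrix. It gives an explicit temperature region that does not depend on the external field, and it needs no exponential decay of the Ising interaction.

## 1. Introduction

Let $\Lambda_N=\{-N,\dots,N\}^d$ and $n=|\Lambda_N|$. Let $K:\mathbb Z^d\to\mathbb R$ satisfy $\|K\|:=\sum_{i\ne0}|K(i)|<\infty$. For $\kappa,\beta\ge0$, $h\in\mathbb R$ and $\sigma\in\{-1,1\}^{\Lambda_N}$, put
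$$
I_N(\sigma)=\frac\kappa2\sum_{i,j}K(i-j)\sigma_i\sigma_j+h\sum_i\sigma_i .
$$
With independent standard Gaussians $g_{ij}$ and $z_i$, the partition functions of the Ising–SK model and of the random field Ising model (RFIM) are
$$
Z_N=\sum_\sigma \exp\Big(I_N(\sigma)+\frac{\beta}{\sqrt{2n}}\sum_{i,j}g_{ij}\sigma_i\sigma_j\Big),\qquad
Z_N^{\rm RF}(\gamma)=\sum_\sigma \exp\Big(I_N(\sigma)+\gamma\sum_i z_i\sigma_i\Big).
$$
As in [CGT], the RFIM pressure is $p^{\rm RF}(\gamma)=\lim_N n^{-1}\mathbb E\log Z_N^{\rm RF}(\gamma)$. This limit exists by the classical argument of cutting the bonds between large sub-boxes.

**Theorem 1.** *If $2\kappa\|K\|+4\beta<1$, then for every $h\in\mathbb R$,*
$$
\lim_{N\to\infty}\frac1n\,\mathbb E\log Z_N=\min_{0\le q\le1}\Big(p^{\rm RF}(\beta\sqrt q)+\frac{\beta^2}4(1-q)^2\Big).\tag{1}
$$

### Previous results

Formula (1) is the main theorem of Comets, Guerra and Toninelli [CGT, Theorem 2]. They prove it for exponentially decaying $K$ and for $\kappa\le\kappa_0(h)$, $\beta\le\beta_0(h)$, with unspecified positive thresholds. Theorem 1 contains their statement: take $\kappa_0=1/(1+4\|K\|)$ and $\beta_0=1/8$. The ferromagnetic case with $h=0$ was treated earlier in [CGL].

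The upper bound in (1) follows from Guerra's interpolation [Gu]. For the lower bound, [CGT] uses the following steps.

1. A second interpolation is run for two quadratically coupled replicas, as in [GT1], and is followed by a Gronwall argument.
2. This leaves an exponential moment of the squared centred overlap in the RFIM. It is linearized by a Gaussian transform, at a solution of the self-consistency equation.
3. Dobrushin's theory for a tilted two-replica RFIM bounds the resulting Laplace transform.
4. A spatial decorrelation argument controls the dependence on the random fields.

I know of no other proof of the theorem for $\kappa>0$.

For the pure SK model ($\kappa=0$) much more is known. Latała's short argument [T, §1.4] covers $\beta<1/2$. Larger regions are treated in [BY] and [KN], and [Lo] reaches the de Almeida–Thouless line. Latała's argument and its refinement [KN] also transport an exponential moment along an interpolation with several replicas. They bound that moment at the endpoint using the independence of the spins, which fails for $\kappa>0$.

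### What is new

The proof below uses none of steps 1–4. We bound the variance of the overlap directly, at every point of the interpolation, so no estimate has to be transported from the RFIM. One identity then gives both bounds in (1). The lattice plays no role: we obtain a finite-volume formula with error $O(1/n)$ for every interaction matrix with a narrow spectrum and arbitrary external fields (Theorem 2). We claim no improvement of the known region when $\kappa=0$.

Several ideas are borrowed. The choice of path is the adaptive interpolation of Barbier and Macris [BM]. Deducing overlap concentration from Poincaré-type inequalities is familiar for log-concave models with continuous spins [ST], [T, Ch. 3], and it is combined with adaptive interpolation in that setting in [CCM]. The statement of Lemma 3 is known [BB, EKZ]. We prove it in full, using the auxiliary Gaussian variable of [BB] and an elementary eigenvalue argument in place of log-concavity.

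Sections 2 and 3 contain the whole proof. Section 4 is a supplement, which derives the central limit theorem of [CGT] from the same estimates.

## 2. Tools and a finite-volume statement

We write $|\cdot|$ for the Euclidean norm of a vector or of the entries of a matrix, and $\|\cdot\|$ for the operator norm of a matrix. We use three standard Gaussian facts.

**(G1) Integration by parts** [T, §1.3]. Let $X_s$ be a centred Gaussian vector whose covariance $c_s$ is $C^1$ in $s$. Let $\Psi$ be smooth, with derivatives of polynomial growth. Then
$$
\frac d{ds}\mathbb E\Psi(X_s)=\frac12\sum_{a,b}\dot c_s(a,b)\,\mathbb E\,\partial_a\partial_b\Psi(X_s).
$$

**(G2) Poincaré inequality.** If $\xi$ is a standard Gaussian vector and $\psi$ is smooth and Lipschitz, then $\operatorname{Var}\psi(\xi)\le\mathbb E|\nabla\psi(\xi)|^2$.

**(G3) Norm of a Gaussian matrix** [DS, Theorem II.11]. If the $n\times n$ matrix $g$ has independent standard Gaussian entries and $G=(g+g^{\mathsf T})/\sqrt{2n}$, then $\mathbb P(\|G\|>2+t)\le2e^{-nt^2/4}$ for $t>0$.

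For a symmetric matrix $A$, let $w(A)=\lambda_{\max}(A)-\lambda_{\min}(A)$ be the width of its spectrum.

Fix $n\ge1$, a symmetric $n\times n$ matrix $A$, a vector $b\in\mathbb R^n$ and $\beta\ge0$. For $(s,x)\in[0,1]^2$ and $\sigma\in\{-1,1\}^n$, define
$$
H_{s,x}(\sigma)=\tfrac12\,\sigma\cdot A\sigma+b\cdot\sigma+\beta\sqrt{\frac{1-s}{2n}}\;\sigma\cdot g\sigma+\beta\sqrt x\;z\cdot\sigma ,
$$
$$
F(s,x)=\log\sum_\sigma e^{H_{s,x}(\sigma)},\qquad \varphi(s,x)=\frac1n\mathbb EF(s,x),\qquad P(q)=\varphi(1,q)+\frac{\beta^2}4(1-q)^2 .
$$
Thus $\varphi(0,0)$ is the pressure with SK couplings, and $\varphi(1,q)$ is the pressure with a random field instead.

Let $\langle\cdot\rangle=\langle\cdot\rangle_{s,x}$ be the average over two independent samples $\sigma,\tau$ from the Gibbs measure proportional to $e^{H_{s,x}}$. Their overlap is $R=\sigma\cdot\tau/n$.

**Theorem 2.** *Suppose that $w(A)+4\beta\le1-\delta$ for some $\delta>0$. Then*
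$$
0\le\min_{0\le q\le1}P(q)-\varphi(0,0)\le\frac Cn .
$$

Here and below, $C$ denotes constants that depend only on $\delta$.

## 3. The proof

### 3.1. A narrow spectrum gives a bounded covariance

**Lemma 3.** *Let $J$ be symmetric with $a:=w(J)<1$, and let $y\in\mathbb R^n$. If $\sigma\in\{-1,1\}^n$ has law proportional to $\exp(\frac12\sigma\cdot J\sigma+y\cdot\sigma)$, then*
$$
\operatorname{Var}(v\cdot\sigma)\le\frac{|v|^2}{1-a}\qquad\text{for all }v\in\mathbb R^n .
$$

*Proof.* Adding a multiple of the identity to $J$ does not change the law. So we may assume that $J=B^2$, with $B$ symmetric and $\|B\|^2=a$.

Let $Y=B\sigma+\eta$, where $\eta$ is an independent standard Gaussian vector. The joint density of $(\sigma,Y)$ is proportional to $\exp\big((y+BY)\cdot\sigma-|Y|^2/2\big)$. Given $Y$, the spins are therefore independent, and
$$
\operatorname{Var}(v\cdot\sigma\mid Y)\le|v|^2 .\tag{2}
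$$

Let $\lambda$ be the maximum of $\operatorname{Var}\mathbb E[f\mid Y]$ over functions $f(\sigma)$ with mean $0$ and variance $1$. This is the top eigenvalue of the symmetric operator $f\mapsto\mathbb E\big[\mathbb E[f\mid Y]\mid\sigma\big]$ on the finite-dimensional space of centred functions of $\sigma$. (The operator is that of the two-component Gibbs sampler; compare [LWK].)

Take a top eigenfunction $f$ of variance $1$, and put $\psi(Y)=\mathbb E[f\mid Y]$. Then $\operatorname{Var}\psi=\lambda$ and $\mathbb E[\psi\mid\sigma]=\lambda f$. By the law of total variance,
$$
\mathbb E\operatorname{Var}(f\mid Y)=1-\lambda,\qquad \mathbb E\operatorname{Var}(\psi\mid\sigma)=\lambda-\lambda^2 .
$$
The first quantity is positive, because $f$ is not constant and every configuration has positive probability given $Y$.

For $u\in\mathbb R^n$ we have $u\cdot\nabla\psi(Y)=\operatorname{Cov}(f,\,Bu\cdot\sigma\mid Y)$. By Cauchy–Schwarz and (2), $|\nabla\psi(Y)|^2\le a\operatorname{Var}(f\mid Y)$. Apply (G2) in $\eta$ with $\sigma$ fixed, and average over $\sigma$. This gives
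$$
\lambda-\lambda^2\le a(1-\lambda),
$$
so $\lambda\le a$. Hence
$$
\operatorname{Var}(v\cdot\sigma)=\mathbb E\operatorname{Var}(v\cdot\sigma\mid Y)+\operatorname{Var}\mathbb E[v\cdot\sigma\mid Y]\le|v|^2+a\operatorname{Var}(v\cdot\sigma).\qquad\square
$$

Let $L$ be the operator norm of the covariance matrix of $\sigma$ under $\langle\cdot\rangle_{s,x}$. The interaction matrix of this measure is $J=A+\beta\sqrt{1-s}\,G$.

Under the hypothesis of Theorem 2 we have $\beta<1/4$. On the event $\|G\|\le2+\delta$,
$$
w(J)\le w(A)+4\beta+2\beta\delta\le1-\delta/2,
$$
so Lemma 3 gives $L\le2/\delta$. In any case $L\le n$, since the covariance matrix has trace at most $n$. By (G3),
$$
\mathbb EL^k\le(2/\delta)^k+2n^ke^{-n\delta^2/4}\le C\qquad(1\le k\le4).\tag{3}
$$

### 3.2. A bounded covariance makes the overlap concentrate

**Lemma 4.** *Under the hypothesis of Theorem 2, for all $(s,x)\in[0,1]^2$,*
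$$
\mathbb E\big\langle(R-\mathbb E\langle R\rangle)^2\big\rangle\le C/n .
$$

*Proof.* Let $m=\langle\sigma\rangle$, so that $|m|^2\le n$. We have
$$
n(R-\langle R\rangle)=\sigma\cdot(\tau-m)+(\sigma-m)\cdot m .
$$
The two terms are orthogonal under $\langle\cdot\rangle$, and each has second moment at most $nL$. Thus
$$
\big\langle(R-\langle R\rangle)^2\big\rangle\le2L/n .\tag{4}
$$

It remains to bound the variance of $\langle R\rangle$ as a function of $\xi=(g,z)$. Write the random part of $H_{s,x}(\sigma)$ as $\xi\cdot\Phi(\sigma)$. For any matrix $U$,
$$
\sigma\cdot U\sigma-m\cdot Um=\sigma\cdot U(\sigma-m)+(\sigma-m)\cdot Um .
$$
The first term has second moment at most $n\langle|U(\sigma-m)|^2\rangle\le nL|U|^2$, by summing over the rows of $U$. The second has second moment at most $L|Um|^2\le nL|U|^2$. So for a unit vector $u=(U,v)$, the Gibbs standard deviation of $u\cdot\Phi(\sigma)$ is at most
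$$
\frac{\beta}{\sqrt{2n}}\cdot2\sqrt{nL}\,|U|+\beta\sqrt L\,|v|\le\beta\sqrt{3L}.\tag{5}
$$

The derivative of $\langle R\rangle$ in the direction $u$ is the Gibbs covariance of $R$ and $u\cdot\Phi(\sigma)+u\cdot\Phi(\tau)$. By Cauchy–Schwarz, (4) and (5),
$$
|\nabla_\xi\langle R\rangle|^2\le\frac{2L}n\cdot6\beta^2L .
$$
Now (4), (G2) and (3) give
$$
\mathbb E\big\langle(R-\mathbb E\langle R\rangle)^2\big\rangle
=\mathbb E\big\langle(R-\langle R\rangle)^2\big\rangle+\operatorname{Var}\langle R\rangle
\le\frac{\mathbb E[2L+12\beta^2L^2]}n\le\frac Cn.\qquad\square
$$

### 3.3. One identity gives both bounds

*Proof of Theorem 2.* Let $q:[0,1]\to[0,1]$ be continuous, and put $x(s)=\int_0^sq$. The Gaussian part of $H_{s,x(s)}$ has covariance $c_s(\sigma,\tau)=n\beta^2\big(\frac{1-s}2R^2+x(s)R\big)$. Therefore
$$
\dot c_s(\sigma,\tau)=\frac{n\beta^2}2\Big(q(s)^2-(R-q(s))^2\Big).\tag{6}
$$
Since $R=1$ when $\sigma=\tau$, (G1) gives
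$$
\frac d{ds}\varphi(s,x(s))=\frac1{2n}\mathbb E\big\langle\dot c_s(\sigma,\sigma)-\dot c_s(\sigma,\tau)\big\rangle
=\frac{\beta^2}4\Big(\mathbb E\big\langle(R-q(s))^2\big\rangle-(1-q(s))^2\Big).
$$
Integrate, and use $\int_0^1(1-q)^2=(1-x(1))^2+\int_0^1(q-x(1))^2$. We obtain
$$
\varphi(0,0)=P(x(1))+\frac{\beta^2}4\int_0^1\big(q(s)-x(1)\big)^2ds-\frac{\beta^2}4\int_0^1\mathbb E\big\langle(R-q(s))^2\big\rangle_{s,x(s)}\,ds .\tag{7}
$$

*Upper bound.* Take $q$ constant. The first integral vanishes, so $\varphi(0,0)\le P(q)$.

*Lower bound.* The function $r(s,x)=\mathbb E\langle R\rangle_{s,x}=\mathbb E|m|^2/n$ is continuous and takes values in $[0,1]$. Extend it to $x\in\mathbb R$ by its values at $x=0$ and $x=1$. By Peano's theorem, the equation
$$
x'(s)=r(s,x(s)),\qquad x(0)=0,\tag{8}
$$
has a solution on $[0,1]$, and $0\le x(s)\le s$. Take $q=x'$. By Lemma 4, the second integral in (7) is at most $C/n$. Hence
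$$
\varphi(0,0)\ge P(x(1))-C/n\ge\min P-C/n.\qquad\square
$$

*Proof of Theorem 1.* Take $A_{ij}=\frac\kappa2\big(K(i-j)+K(j-i)\big)$ and $b_i=h$ for $i,j\in\Lambda_N$. The absolute row sums of $A-\kappa K(0)\,\mathrm{Id}$ are at most $\kappa\|K\|$, so $w(A)\le2\kappa\|K\|$. Theorem 2 therefore applies for every $N$, with $\delta=1-2\kappa\|K\|-4\beta$.

Here $\varphi(0,0)=n^{-1}\mathbb E\log Z_N$ and $\varphi(1,q)\to p^{\rm RF}(\beta\sqrt q)$. The convergence is uniform in $q\in[0,1]$, because $|\varphi(1,q)-\varphi(1,q')|\le\beta|\sqrt q-\sqrt{q'}|$. So $\min P$ converges to the right side of (1). $\square$

## 4. Supplement: the minimizer and the fluctuations

Nothing in this section is needed for Theorem 1. We assume its hypothesis and take $\beta>0$, since $Z_N$ is not random when $\beta=0$. We use three further standard results, in which $\xi$ is a standard Gaussian vector.

* **Gaussian concentration.** If $\psi$ is $\ell$-Lipschitz, then $\mathbb P(|\psi(\xi)-\mathbb E\psi(\xi)|>t)\le2e^{-t^2/(2\ell^2)}$.
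* **Second-order Poincaré inequality** [Ch, Theorem 2.2]. Let $\psi$ be $C^2$, and let $\psi(\xi)$ have a finite fourth moment and variance $V>0$. Its total variation distance from the Gaussian with the same mean and variance is at most $2\sqrt5\,(\mathbb E|\nabla\psi|^4)^{1/4}(\mathbb E\|\nabla^2\psi\|^4)^{1/4}/V$.
* **Dobrushin's uniqueness theorem** [Ge, Theorem 8.7 and Proposition 8.8]. If $\kappa\|K\|<1$, the Ising model on $\mathbb Z^d$ with arbitrary external fields has a unique Gibbs measure. It is therefore the limit of the Gibbs measures in any sequence of boxes exhausting $\mathbb Z^d$.

Since $|\Phi(\sigma)|^2\le\frac32\beta^2n\le n$, each $F(s,x)$ is $\sqrt n$-Lipschitz in $\xi$. Concentration and the Borel–Cantelli lemma show that $n^{-1}\log Z_N$ converges to (1) almost surely and in every $L^p$, $p<\infty$.

The next statement contains [CGT, Theorem 3].

**Theorem 5.** *The minimum in (1) is attained at a unique point $\bar q$. Put $\gamma=\beta\sqrt{\bar q}$, and let $\langle\cdot\rangle_\infty$ be the infinite-volume RFIM measure with fields $h+\gamma z_i$. Let $z_0'$ be an independent standard Gaussian, let $\succeq$ be the lexicographic order, and set*
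$$
\Gamma=\mathbb E\Big[\Big(\mathbb E\big[\log\langle e^{\gamma(z_0'-z_0)\sigma_0}\rangle_\infty\ \big|\ z_i,\ i\succeq0\big]\Big)^2\Big].
$$
*Then $n^{-1/2}(\log Z_N-\mathbb E\log Z_N)$ converges in law to $\mathcal N(0,\Gamma-\beta^2\bar q^2/2)$.*

*Proof.* **Step 1: uniqueness.** By (G1), $P'(q)=\frac{\beta^2}2(q-r(1,q))$.

At $s=1$, regard $m$ as a function of the field $y=b+\beta\sqrt q\,z$. Its Jacobian is the covariance matrix $M$, and $\|M\|\le1/(4\beta+\delta)$ by Lemma 3. Since $m$ is a gradient and $\operatorname{tr}M=n-|m|^2$, we have $\Delta m=\nabla\operatorname{tr}M=-2Mm$. Hence (G1) gives
$$
\partial_qr(1,q)=\frac{\beta^2}{2n}\mathbb E\Delta|m|^2=\frac{\beta^2}n\mathbb E\big[\operatorname{tr}M^2-2\,m\cdot Mm\big]\le\frac1{16}.
$$
Thus $P(q)-\beta^2q^2/8$ is convex for every $N$. So is its limit, and $\bar q$ is unique.

From now on use the path (8), with $q=x'$. Identity (7), Lemma 4 and the upper bound $\varphi(0,0)\le\min P$ give
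$$
P(x(1))-\min P+\frac{\beta^2}4\int_0^1\big(q(s)-x(1)\big)^2ds\le\frac Cn .
$$
Since $P$ converges uniformly, it follows that $x(1)\to\bar q$ and $\int_0^1q^2\to\bar q^2$.

**Step 2: the variance along the path.** The idea of following fluctuations along the interpolation is from [GT2]. Write $F=F(s,x(s))$ and $D=\langle(R-q(s))^2\rangle$. Applying (G1) to $F$ and $F^2$, and using (6), we get
$$
\frac d{ds}\operatorname{Var}F=\mathbb E\langle\dot c_s(\sigma,\tau)\rangle-\operatorname{Cov}\big(F,\langle\dot c_s(\sigma,\tau)\rangle\big)
=\frac{n\beta^2}2\Big(q(s)^2-\mathbb ED+\operatorname{Cov}(F,D)\Big).
$$
We have $0\le D\le4$ and $\mathbb ED\le C/n$. By Hölder's inequality and concentration,
$$
|\operatorname{Cov}(F,D)|\le\|F-\mathbb EF\|_{L^4}\|D\|_{L^{4/3}}\le Cn^{1/2}n^{-3/4}.
$$
Integrating in $s$, and writing $\gamma_N=\beta\sqrt{x(1)}\to\gamma$, we find
$$
\frac1n\operatorname{Var}\log Z_N=\frac1n\operatorname{Var}\log Z_N^{\rm RF}(\gamma_N)-\frac{\beta^2\bar q^2}2+o(1).\tag{9}
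$$

**Step 3: the RFIM variance.** We have $\nabla_z\log Z_N^{\rm RF}(\gamma)=\gamma\,m(b+\gamma z)$, where $|m|\le\sqrt n$ and $m$ is $\delta^{-1}$-Lipschitz. By (G2),
$$
\operatorname{Var}\big(\log Z_N^{\rm RF}(\gamma_N)-\log Z_N^{\rm RF}(\gamma)\big)\le Cn(\gamma_N-\gamma)^2=o(n).
$$
Each of the two variables has variance at most $n$. So we may replace $\gamma_N$ by $\gamma$ in (9).

We use a martingale decomposition, as in [CGT]. Reveal the $z_k$ in decreasing lexicographic order. Replacing $z_k$ by an independent copy $z_k'$ multiplies the partition function by $\langle e^{\gamma(z_k'-z_k)\sigma_k}\rangle$, the average being taken in the RFIM on $\Lambda_N$. So the martingale increment of $\log Z_N^{\rm RF}(\gamma)$ at $k$ is
$$
-\mathbb E\big[\log\langle e^{\gamma(z_k'-z_k)\sigma_k}\rangle\ \big|\ z_i,\ i\succeq k\big].
$$
For a box $\Lambda\ni0$, define $\Gamma_\Lambda$ like $\Gamma$, but with the Gibbs measure in $\Lambda$. Orthogonality of the increments and translation invariance give
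$$
\operatorname{Var}\log Z_N^{\rm RF}(\gamma)=\sum_{k\in\Lambda_N}\Gamma_{\Lambda_N-k}.
$$
The logarithm in $\Gamma_\Lambda$ is at most $\gamma|z_0'-z_0|$ in absolute value, so $\Gamma_\Lambda\le2\gamma^2$. By uniqueness of the Gibbs measure and dominated convergence, $\Gamma_\Lambda\to\Gamma$ as $\operatorname{dist}(0,\Lambda^c)\to\infty$. Only $o(n)$ sites lie within any fixed distance of the boundary of $\Lambda_N$. Therefore (9) gives
$$
n^{-1}\operatorname{Var}\log Z_N\to\Gamma-\beta^2\bar q^2/2 .
$$

**Step 4: normality.** If this limit is zero, Chebyshev's inequality finishes the proof. Otherwise the variance is of order $n$. The gradient of $\log Z_N$ in $\xi$ has norm at most $\sqrt n$. Its Hessian is the Gibbs covariance matrix of $\Phi$, whose norm is at most $3\beta^2L$ by (5). By (3) and the second-order Poincaré inequality, $\log Z_N$ is within total variation distance $O(n^{-1/2})$ of the Gaussian with the same mean and variance. $\square$
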